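\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bD}{\mathbf D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\epsilon}
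\newcommand{\RA}{\Rightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp FCLTs for epidemics with varying infectivity]{Sharp functional central limit theorems over the whole course of an epidemic with varying infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic SIR and SEIR epidemics in which infectivity is a random function of the infection age. Pang and Pardoux obtained a functional central limit theorem (FCLT) on bounded time intervals, for bounded, piecewise H\"older infectivity and a positive initial proportion of infected individuals. We show that the FCLT for the compartments holds uniformly on $[0,\infty)$, with no regularity assumption, as soon as the total infectivity of an individual has finite variance. This condition is necessary. For the force of infection we give a necessary and sufficient condition, and an explicit sufficient one with an optimal exponent. We also treat an epidemic started by one or a few individuals. Let $r$ be the Malthusian parameter. After a random time shift, a major outbreak satisfies an FCLT on the whole real line if the other roots of the Euler--Lotka equation have real part less than $r/2$. This fails if one of them has real part greater than $r/2$.
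\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The rate at which a person transmits a disease changes during the infection, and it differs widely from one person to another. Forien, Pang and Pardoux \cite{FPP} modelled both effects by giving each individual an independent random infectivity function $\lambda$. They derived the Kermack--McKendrick equations as a functional law of large numbers (FLLN). Pang and Pardoux \cite{PP} then proved an FCLT for the compartments and the force of infection. In their theorem, $\lambda$ is bounded, has a bounded number of jumps, and is H\"older of order greater than $1/2$ between jumps. The distribution functions of the jump times are also H\"older. The convergence is local in time, and a positive proportion of the population is infected at time zero. Hence neither the end of the epidemic nor its emergence from a first case is covered.

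This paper extends that FCLT in three directions. Theorem \ref{th:global} gives convergence of the compartments, uniformly on $[0,\infty)$, for any measurable $\lambda$ whose integral has a second moment. It also shows that this moment is needed. Theorem \ref{th:force} determines exactly when the force of infection can be added on bounded intervals. A logarithmic modulus of continuity of order $\kappa>1/2$, relative to an arbitrary random clock, is enough, while $\kappa=1/2$ is not. Theorem \ref{th:few} concerns an epidemic with few initial cases. Its fluctuations around the time-shifted epidemic curve undergo a phase transition, governed by the complex roots of the Euler--Lotka equation.

The first difficulty is that moment criteria for tightness are unavailable under these assumptions. We use monotonicity instead. In the construction of Sellke \cite{Sel}, the integrated force of infection is a fixed point of a random order-preserving map. We trap it between finitely many deterministic sub- and supersolutions on the scale $N^{-1/2}$. At a deterministic argument, the map is a sum of i.i.d.\ processes. The second difficulty arises with few initial cases, where the early noise moves the whole curve by a time of order one. We remove this unstable mode by factorizing the renewal operator, and estimate the rest in exponentially weighted norms.

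Let us place these results in the literature. The assumptions for the FLLN were weakened in \cite{FPP2}. For constant infectivity, an FCLT on bounded intervals with arbitrary exposed and infectious periods is proved in \cite{PP0}. The FCLT of \cite{PP} was extended to the infection-age distribution in \cite{PP2}, and to waning immunity, under similar H\"older conditions, in \cite{Zot}. These results are also local in time and start from a positive infected proportion. Sellke's construction is a classical tool for the asymptotic normality of the final size; see Scalia-Tomba \cite{ST} and \cite{BP}. For a single initial case, Barbour and Reinert \cite{BR} proved the FLLN after a random time shift, with the curve of Diekmann \cite{Die} as the limit; see also \cite{BEM} for Markovian invasion processes. We know of no FCLT accompanying their theorem. The threshold $r/2$ is known for Crump--Mode--Jagers branching processes, from the work of Janson \cite{Jan} and of Iksanov, Kolesko and Meiners \cite{IKM}. That work suggested the form of Theorem \ref{th:few}, although our proof does not use it. We do not treat models with reinfection, or the case of a root exactly on the critical line.

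Section \ref{sec:main} presents the model and the results, and discusses the assumptions. Sections \ref{sec:global}, \ref{sec:force} and \ref{sec:few} prove the three theorems in turn. The classical results that we use are stated in the Appendix.

\subsection{Notation}
We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_T$ for the supremum norm on $[0,T]$. Functions on $\R_+$ are extended by zero to $\R$, and $*$ is convolution on $\R$. We set $\cL f(z)=\int_0^\infty e^{-za}f(a)da$ and $F(x)=(1-e^{-x})^+$. For an interval $\mathbb T$, $\cC(\mathbb T)$ is the space of continuous functions with finite limits at the ends of $\mathbb T$.

Convergence $\RA$ in $\ell^\infty(\mathbb T)$ is weak convergence for the supremum norm to a tight limit, as in \cite{VW}. \emph{Local} convergence means convergence in $\ell^\infty([0,T])$ for every $T$. For c\`adl\`ag processes it implies convergence in the Skorohod space $\bD$, and the two notions agree when the limit is continuous. A process $X$ \emph{satisfies the CLT} if $N^{-1/2}\sum_{i\le N}(X_i-\E X)$ converges, where the $X_i$ are i.i.d.\ copies of $X$. Finally, $\bar X^N=X^N/N$ and $\hat X^N=\sqrt N(\bar X^N-\bar X)$.

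\section{The model and main results}\label{sec:main}

\subsection{Generalized SIR and SEIR models with varying infectivity}
At time $0$, a population of size $N$ consists of $n=S^N(0)$ susceptible individuals and $d$ groups of infected individuals, of sizes $I^N_1,\dots,I^N_d$. The SIR model of \cite{PP} has $d=1$. The SEIR model has $d=2$, the groups being the initially exposed and the initially infectious.

Each individual carries a \emph{history} $\omega$, an element of some measurable space. The histories are independent of each other and of the group sizes. Their law is $\mu_0$ for the initially susceptible and $\mu_k$ in group $k$, and $\E_k$ is expectation under $\mu_k$. Following branching process usage \cite{Jag}, a \emph{characteristic} is a jointly measurable real function $\phi(a)=\phi(a,\omega)$ that vanishes for ages $a<0$. We put $\bar\phi_k=\E_k\phi$, $\bar\phi=\bar\phi_0$, and
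\[
Z^N_\phi(t)=\sum_{k=1}^d\sum_{j=1}^{I^N_k}\phi_{k,j}(t)+\sum_{i=1}^n\phi_i(t-\tau^N_i),\qquad t\in\R .
\]
Here $\tau_i^N\in(0,\infty]$ is the infection time of susceptible $i$, and $\phi(-\infty)=0$.

The infectivity is a nonnegative characteristic $\lambda$, with $\bar\lambda_k$ locally integrable for all $k$. Let
\[
\Lambda(a)=\int_0^a\lambda(s)ds,\qquad R_0=\E_0\Lambda(\infty).
\]
A history also specifies the ages $0\le\zeta\le\chi\le\infty$ at which the individual becomes infectious and recovers. With $\bu=\bone_{[0,\infty)}$, the compartments, the force of infection and its integral are
\[
S^N=N-Z^N_{\bu},\quad E^N=Z^N_{\bone_{[0,\zeta)}},\quad I^N=Z^N_{\bone_{[\zeta,\chi)}},\quad R^N=Z^N_{\bone_{[\chi,\infty)}},\quad \fI^N=Z^N_\lambda,\quad P^N=Z^N_\Lambda .
\]
Each susceptible is infected at rate $\bar\fI^N(t)$, so infections occur at total rate $\Upsilon^N=\bar S^N\fI^N$.

Let $\cV$ be the set of right-continuous characteristics whose total variation $|\phi|_v$ on $\R$ satisfies $\E_k|\phi|_v^2<\infty$ for $0\le k\le d$. It always contains the four characteristics that define the compartments. Each element of $\cV$ is a difference of two nondecreasing elements. Our basic assumption says that $\Lambda\in\cV$.

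\begin{assumption}\label{as:L2}
$\E_k[\Lambda(\infty)^2]<\infty$ for $0\le k\le d$.
\end{assumption}

\subsection{FCLTs with a positive initial proportion of infected individuals}

\begin{assumption}\label{as:init}
There are constants $\iota_k\ge0$, with $s_0:=1-\sum_k\iota_k\in(0,1)$, such that the variables $\hat I^N_k=\sqrt N(I^N_k/N-\iota_k)$, $1\le k\le d$, converge jointly in law to some $(\hat\iota_k)$.
\end{assumption}

By Picard iteration, the equation
\begin{equation}\label{eq:LLN}
\bar P=\sum_k\iota_k\bar\Lambda_k+s_0\,\bar\lambda*F(\bar P)
\end{equation}
has a unique locally bounded solution on $\R_+$, which is continuous and nondecreasing. Let $\tau$ satisfy $\P(\tau>t)=e^{-\bar P(t)}$. In the expression $\phi(t-\tau)$, the history has law $\mu_0$ and is independent of $\tau$. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
\bar S=s_0e^{-\bar P},\qquad \bar Z_\phi(t)=\sum_k\iota_k\bar\phi_k(t)+s_0\E\phi(t-\tau),\\
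L_\phi h(t)=\int_{[0,\infty)}\bar S(t-a)h(t-a)\,\bar\phi(da).
\end{gathered}
\end{equation}
We write $L=L_\Lambda$, so that $Lh=\bar\lambda*(\bar Sh)$. The function $\bar P$ has density $\bar\fI=\bar Z_\lambda$, and $s_0\P(\tau\in dt)=\bar\Upsilon(t)dt$ with $\bar\Upsilon=\bar S\bar\fI$. Thus the $\bar Z_\phi$ are the FLLN limits of \cite{FPP}.

\begin{definition}\label{def:G}
Let $(G_\phi)$ be a centered Gaussian family, independent of $(\hat\iota_k)$, with
\[
\Cov(G_\phi(t),G_\psi(t'))=\sum_k\iota_k\Cov_{\mu_k}(\phi(t),\psi(t'))+s_0\Cov(\phi(t-\tau),\psi(t'-\tau)).
\]
Set $W_\phi(t)=G_\phi(t)+\sum_k\hat\iota_k\big(\bar\phi_k(t)-\E\phi(t-\tau)\big)$.
\end{definition}

\begin{theorem}\label{th:global}
Let Assumption \ref{as:init} hold. Suppose that $\bar\Lambda_k(\infty)<\infty$ for $0\le k\le d$, and that $\sum_k\iota_k\bar\Lambda_k(\infty)>0$.
\begin{itemize}
\item[(i)] Under Assumption \ref{as:L2}, jointly for any finite set of $\phi\in\cV$,
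\begin{equation}\label{eq:limit}
\hat Z^N_\phi\RA\hat Z_\phi:=W_\phi+L_\phi\hat P\quad\text{in }\ell^\infty(\R_+),
\end{equation}
where $\hat P$ is the unique bounded solution of $\hat P=W_\Lambda+L\hat P$. In particular, $(\hat S^N,\hat E^N,\hat I^N,\hat R^N,\hat P^N)$ converges in $\ell^\infty(\R_+)^5$. If $\lambda\in\cV$, then $\hat\fI^N$ converges jointly with it.
\item[(ii)] Conversely, if the sequence $\hat S^N(\infty)$ is tight, then $\E_k[\Lambda(\infty)^2]<\infty$ for $k=0$ and for each $k$ with $\iota_k>0$.
\end{itemize}
\end{theorem}

We next allow the force of infection to have infinite variation. For $\kappa>0$, let $\rho_\kappa(x)=(\log(e/x))^{-\kappa}$ on $(0,1]$ and $\rho_\kappa(0)=0$.

\begin{definition}
Let $V$ be a random variable with $\E V^2<\infty$. A right-continuous process $X$ on an interval $\mathbb T$ is \emph{$(V,\kappa)$-controlled} if each path satisfies
\[
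|X(t)|\le V,\qquad |X(t)-X(s)|\le V\rho_\kappa\big(U(t)-U(s)\big),\quad s\le t,
\]
for some nondecreasing $U:\mathbb T\to[0,1]$. The function $U$ may depend on the path and may jump. A process on $\R_+$ is \emph{locally $\kappa$-controlled} if this holds on each $[0,T]$, with $V$ depending on $T$.
\end{definition}

\begin{theorem}\label{th:force}
Let Assumption \ref{as:init} hold. Suppose that $\lambda$ is c\`adl\`ag, that $\E_k\|\lambda\|_T^2<\infty$ for all $T$ and $0\le k\le d$, and that $\lambda$ satisfies the CLT locally under each of $\mu_1,\dots,\mu_d$.
\begin{itemize}
\item[(i)] The sequence $\hat\fI^N$ converges locally if and only if $\lambda(\cdot-\tau)$ satisfies the CLT locally. In that case $(\hat S^N,\hat\fI^N,\hat E^N,\hat I^N,\hat R^N)$ converges locally, hence in $\bD^5$. The limits of the compartments are given by the formulas of Theorem \ref{th:global}, and $\hat\fI$ is the right derivative of $\hat P$.
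\item[(ii)] Let $\kappa>1/2$. If $\lambda$ is locally $\kappa$-controlled under $\mu_0$, then the condition in (i) holds. If it is locally $\kappa$-controlled under $\mu_k$, then it satisfies the CLT locally under $\mu_k$.
\item[(iii)] There is a model satisfying the hypotheses in which $\lambda$ is bounded and $|\lambda(t)-\lambda(s)|\le C\rho_{1/2}(t-s)$ for $0\le s\le t\le s+1$, with $C$ deterministic, but $\hat\fI^N$ does not converge in $\bD$.
\end{itemize}
\end{theorem}

\begin{remark}
The limit can be put in the form used in \cite{PP}. Set
\[
\hat W_\phi(t)=G_\phi(t)+\int_0^t\bar\phi(t-s)G_\bu(s)\bar\fI(s)ds,\qquad \hat\Upsilon=\hat S\bar\fI+\bar S\hat\fI .
\]
The isometry for the compensated point mass at $(\tau,\omega)$ gives
\[
\Cov(\hat W_\phi(t),\hat W_\psi(t'))=\sum_k\iota_k\Cov_{\mu_k}(\phi(t),\psi(t'))+\int_0^{t\wedge t'}\E_0[\phi(t-s)\psi(t'-s)]\bar\Upsilon(s)ds .
\]
We have $-\hat S=G_\bu+e^{-\bar P}\sum_k\hat\iota_k+\bar S\hat P$ and $L_\phi\hat P(t)=\int_0^t\bar\phi(t-s)\,d(\bar S\hat P)(s)$. Hence \eqref{eq:limit} reads $\hat Z_\phi=\sum_k\hat\iota_k\bar\phi_k+\hat W_\phi+\bar\phi*\hat\Upsilon$. The equation for $\hat\fI$ is the derivative of the case $\phi=\Lambda$.
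\end{remark}

\subsection{FCLT with few initially infected individuals}

\begin{assumption}\label{as:few}
Assumption \ref{as:L2} holds, $R_0>1$, $\bar\Lambda_k(\infty)>0$ for all $k$, and
\begin{equation}\label{eq:L1L2}
\int_0^\infty\big(\E_0[\lambda(a)^2]\big)^{1/2}da<\infty .
\end{equation}
The group sizes are deterministic. Their sum satisfies $1\le m_N=O(N^\alpha)$ for some $\alpha\in[0,1/2)$.
\end{assumption}

Let $r>0$ solve $\cL\bar\lambda(r)=1$, and set
\[
\gamma=\sup\big(\{0\}\cup\{\re z:\ \re z>0,\ z\ne r,\ \cL\bar\lambda(z)=1\}\big).
\]
In this regime, $\bar P$ denotes the increasing solution on $\R$ of
\begin{equation}\label{eq:curve}
\bar P=\bar\lambda*F(\bar P),\qquad \bar P(-\infty)=0,
\end{equation}
constructed in Lemma \ref{lem:curve}; see \cite{Die} for its uniqueness up to translation. Fix $s_*\in(e^{-\bar P(\infty)},1)$, and choose the translate for which $e^{-\bar P(0)}=s_*$. Define $\tau$, $\bar S$, $\bar Z_\phi$, $L_\phi$ and $G_\phi$ as before, now on $\R$, with $\iota_k=0$ and $s_0=1$. We observe the epidemic from the time
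\[
T_N=\inf\{t\ge0:\ S^N(t)\le Ns_*\}.
\]

\begin{theorem}\label{th:few}
Under Assumption \ref{as:few}, $\liminf_N\P(T_N<\infty)>0$. The following statements hold conditionally on $\{T_N<\infty\}$.
\begin{itemize}
\item[(i)] Suppose that $(1-\alpha)(1-\gamma/r)>1/2$; for $\alpha=0$ this means $\gamma<r/2$. Then, jointly for any finite set of $\phi\in\cV$,
\[
\sqrt N\big(\bar Z^N_\phi(T_N+\cdot)-\bar Z_\phi\big)\RA G_\phi+L_\phi\hat P\quad\text{in }\ell^\infty(\R).
\]
Here $\hat P$ is the unique bounded solution of
\begin{equation}\label{eq:limitfew}
\hat P=G_\Lambda+L\hat P,\qquad G_\bu(0)+s_*\hat P(0)=0,
\end{equation}
that is $O(e^{\theta t})$ as $t\to-\infty$ for some $\theta>\gamma$. The limit is centered Gaussian.
\item[(ii)] Suppose that $\gamma>r/2$, and that there is one initially infected individual, whose history has law $\mu_0$. Then the sequence $\sqrt N\,\|\bar S^N(T_N+\cdot)-\bar S\|$ is not tight.
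\end{itemize}
\end{theorem}

\subsection{On the assumptions on $\lambda(t)$}

\begin{example}
Suppose that $\lambda$ is bounded, and uniformly H\"older of any positive order between random times $\xi^1<\dots<\xi^J$, with $J$ fixed. Taking $U(t)=\frac12(t/T+J^{-1}\#\{j:\xi^j\le t\})$ shows that $\lambda$ is locally $1$-controlled, whatever the law of the $\xi^j$. The increment conditions of \cite{PP} on the initial infectivities give the CLT in $\bD$ with a continuous limit, by \cite[Theorem 2]{Hahn}. Thus Theorem \ref{th:force} contains the SIR and SEIR theorems of \cite{PP}.
\end{example}

\begin{example}
Suppose that, for some finite $p$, the supremum and the $p$-variation norm of a c\`adl\`ag $\lambda$ on each $[0,T]$ are square integrable. Then $\lambda$ is locally $1$-controlled: take for $U(t)$ the normalized $p$-th power of the $p$-variation norm on $[0,t]$. This permits infinitely many jumps, as well as diffusion models of the viral load.
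\end{example}

\begin{example}
Condition \eqref{eq:L1L2} holds if $\lambda\le C\bone_{[0,\chi)}$ and $\E_0\chi^{2+\ep}<\infty$ for some $\ep>0$. If $\bar\lambda$ is nonincreasing on $\R_+$, then $\int_0^\infty e^{-xa}\bar\lambda(a)\sin(ya)da>0$ for $x,y>0$, so $\gamma=0$. If $\bar\lambda$ is $R_0$ times a gamma density with integer shape $q$ and rate $1$, the roots are $R_0^{1/q}e^{2\pi ij/q}-1$. Then $\gamma/r\to1$ as $q\to\infty$. For $R_0=15$, we find $\gamma<r/2$ when $q=15$ and $\gamma>r/2$ when $q=16$. Both cases of Theorem \ref{th:few} therefore occur.
\end{example}

\section{Proof of the convergence on the half-line}\label{sec:global}

\subsection{Technical preliminaries}
The first lemma is a variant of classical CLTs under a modulus of continuity \cite{JM}. For related estimates in $p$-variation, see \cite{PX}.

\begin{lemma}\label{lem:ent}
Let $\kappa>1/2$.
\begin{itemize}
\item[(a)] A $(V,\kappa)$-controlled process satisfies the CLT in $\ell^\infty(\mathbb T)$.
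\item[(b)] Suppose that the processes $X^N$ are $(V,\kappa)$-controlled with the same $V$, and that $\sup_t\E[X^N(t)^2]\to0$. If $N\ge n\to\infty$, then $\|N^{-1/2}\sum_{i\le n}(X^N_i-\E X^N)\|\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\varrho(x)=(2\kappa+1+\log(1/x))^{-2\kappa}$ is increasing and concave on $[0,1]$, and $\rho_\kappa^2\le C\varrho$. Let $\nu$ be a finitely supported probability measure with $\nu(V^2)>0$, and put $u(t)=\nu(V^2U(t))/\nu(V^2)\in[0,1]$. Jensen's inequality gives
\[
\nu\big(|X(t)-X(s)|^2\big)\le C\nu(V^2)\,\varrho\big(|u(t)-u(s)|\big).
\]
Partition $\mathbb T$ into the sets $u^{-1}([j\delta,(j+1)\delta))$. It follows that $\{X(t):t\in\mathbb T\}$ is covered by $\exp(C\ep^{-1/\kappa})$ balls of radius $\ep\,\nu(V^2)^{1/2}$ in $L^2(\nu)$, for $\ep\le1$. Since $1/\kappa<2$, Theorem \ref{th:VW} applies.
\end{proof}

Since $\rho_1(x)\ge x$, a right-continuous process whose supremum and total variation are at most $V$ is $(V,1)$-controlled. In particular, $\phi$ and $\phi(\cdot-\tau)$ satisfy the CLT in $\ell^\infty(\R)$ for every $\phi\in\cV$.

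\begin{lemma}\label{lem:forward}
Let $w:\R_+\to[0,1]$ be nonincreasing with $R_0w(\infty)<1$, and let $Kh=\bar\lambda*(wh)$. Then $\Id-K$ has a bounded inverse on the bounded Borel functions on $\R_+$, and this inverse preserves $\cC(\R_+)$. Locally bounded solutions of $h=f+Kh$ are unique.
\end{lemma}

\begin{proof}
Choose $T$ with $R_0w(T)<1$, and let $v(t)=e^{q(t\wedge(T+1))}$. Then $Kv/v\le\cL\bar\lambda(q)$ on $[0,T+1]$, and $Kv/v\le R_0e^{-q}+R_0w(T)$ afterwards. For large $q$, the operator $K$ is therefore a contraction for the equivalent norm $\|h/v\|$, both on $\R_+$ and on each $[0,t]$. It maps $\cC(\R_+)$ into itself.
\end{proof}

The lemma applies to $w=\bar S$. Indeed, by \eqref{eq:LLN} or \eqref{eq:curve}, $x=\bar P(\infty)>0$ satisfies $x\ge s_0R_0F(x)>s_0R_0xe^{-x}$. Hence $R_0\bar S(\infty)<1$ in the settings of both Theorems \ref{th:global} and \ref{th:few}.

\subsection{Representation of $\hat Z^N_\phi$ and proof roadmap}
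Following \cite{Sel}, give the susceptibles independent standard exponential thresholds $Q_i$, and set $\tau^N_i=\inf\{t:\bar P^N(t)\ge Q_i\}$. This determines the infections one after another. By lack of memory, the resulting process has the required law. The Kolmogorov--Smirnov bound yields
\begin{equation}\label{eq:KS}
\sup_{t\ge0}\big|\bar S^N(t)-(n/N)e^{-\bar P^N(t)}\big|=O_\P(N^{-1/2}).
\end{equation}
For $\phi\in\cV$ and a Borel function $g$ on $\R$, define
\[
f_\phi[g](t)=\int_{[0,\infty)}\bone_{Q\le g(t-a)}\,\phi(da),\qquad \cT^N_\phi[g]=\frac1N\sum_{i=1}^nf_{\phi,i}[g],
\]
where $f_{\phi,i}$ is computed from $(Q_i,\omega_i)$. Then $f_{\phi,i}[\bar P^N](t)=\phi_i(t-\tau^N_i)$, and $f_\phi[\bar P]$ has the law of $\phi(\cdot-\tau)$. Therefore
\begin{equation}\label{eq:rep}
\hat Z^N_\phi=W^N_\phi+D^N_\phi[\hat P^N],
\end{equation}
where
\[
W^N_\phi=\sqrt N\Big(\frac1N\sum_{k,j}\phi_{k,j}+\cT^N_\phi[\bar P]-\bar Z_\phi\Big),\qquad D^N_\phi[y]=\sqrt N\big(\cT^N_\phi[\bar P+y/\sqrt N]-\cT^N_\phi[\bar P]\big).
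\]

For Theorem \ref{th:global}(i), we may use Skorohod's representation and condition on the group sizes. So we take them deterministic, with $\hat I^N_k\to\hat\iota_k$. Lemma \ref{lem:ent}(a) then gives $W^N_\phi\RA W_\phi$, jointly in $\phi$. It remains to replace $D^N_\phi$ by $L_\phi$ in \eqref{eq:rep}. We first prove one-sided bounds against a fixed barrier. These will locate $\hat P^N$, and the other processes will follow.

\subsection{Comparison with deterministic barriers}
The next two lemmas only use that $\bar P$ is nonnegative, continuous and nondecreasing, and that $n/N\to s_0$. They will serve again in Section \ref{sec:few}. Let $\cD$ be the uniform closure of the right-continuous step functions on $\R$ with finitely many steps. It contains $\cC(\R)$ and $\cC(\R_+)$.

\begin{lemma}\label{lem:barrier}
Let $\phi\in\cV$ be nondecreasing and let $h\in\cD$. There are random variables $\eta_N\to0$ in probability such that, for all $t$ and all Borel $y$ with $\bar P+y/\sqrt N\ge0$,
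\begin{align*}
y\le h\text{ on }(-\infty,t]&\quad\Longrightarrow\quad D^N_\phi[y](t)\le L_\phi h(t)+\eta_N,\\
y\ge h\text{ on }(-\infty,t]&\quad\Longrightarrow\quad D^N_\phi[y](t)\ge L_\phi h(t)-\eta_N.
\end{align*}
\end{lemma}

\begin{proof}
The operator $L_\phi$ is bounded. Approximating $h$ from above and below, we may thus assume that $h$ is constant on each of $J$ intervals. Put $g=\bar P+h/\sqrt N$ and $X^N=f_\phi[g]-f_\phi[\bar P]$. The function $\bone_{Q\le g(\cdot)}$ is right-continuous, with variation at most $2J$. So $X^N$ is $((2J+1)|\phi|_v,1)$-controlled. Since $Q$ is independent of $\phi$ and has density at most $1$,
\[
\E[X^N(t)^2]\le\E\Big[|\phi|_v\int\big|\bone_{Q\le g(t-a)}-\bone_{Q\le\bar P(t-a)}\big|\,\phi(da)\Big]\le\frac{\|h\|}{\sqrt N}\,\E_0|\phi|_v^2 .
\]
By Lemma \ref{lem:ent}(b), $\|D^N_\phi[h]-\E D^N_\phi[h]\|\to0$ in probability. Next,
\[
\E D^N_\phi[h](t)=\frac n{\sqrt N}\int\big(F(g)-F(\bar P)\big)(t-a)\,\bar\phi(da).
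\]
With $1-e^{-g}$ in place of $F(g)$, the right side converges uniformly to $L_\phi h$. We always have $F(g)\ge1-e^{-g}$. Equality holds on $(-\infty,t]$ if $y\le h$ there, because then $g\ge0$ there. Finally, $D^N_\phi[y](t)$ is a nondecreasing function of the restriction of $y$ to $(-\infty,t]$. Both implications follow.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $y_N$ be random functions with $\bar P+y_N/\sqrt N\ge0$, which converge in $\ell^\infty(\R)$ to a limit with paths in $\cD$. Then $\|D^N_\phi[y_N]-L_\phi y_N\|\to0$ in probability for each $\phi\in\cV$.
\end{lemma}

\begin{proof}
We may take $\phi$ nondecreasing. Let $\ep>0$. Since the limit is tight, there are $h_1,\dots,h_J\in\cD$ such that, for large $N$, $\min_j\|y_N-h_j\|<\ep$ with probability at least $1-\ep$. Apply Lemma \ref{lem:barrier} to the functions $h_j\pm\ep$. On that event, $\|D^N_\phi[y_N]-L_\phi y_N\|\le2\ep\bar\phi(\infty)+o_\P(1)$.
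\end{proof}

\subsection{Completing the proof of Theorem \ref{th:global}}

\begin{proof}[Proof of (i)]
Let $\ep>0$. The processes $W^N_\Lambda$ converge in $\cC(\R_+)$. So there are $w_1,\dots,w_J\in\cC(\R_+)$ such that, for large $N$, $\min_j\|W^N_\Lambda-w_j\|<\ep$ with probability at least $1-\ep$. By Lemma \ref{lem:forward}, we can define
\[
h_j^\pm=(\Id-L)^{-1}(w_j\pm2\ep)\in\cC(\R_+).
\]
With probability tending to one, the $2J$ remainders that Lemma \ref{lem:barrier} attaches to $\phi=\Lambda$ and to these functions are less than $\ep$.

Suppose that both events occur, and pick $j$ with $\|W^N_\Lambda-w_j\|<\ep$. Since $W_\Lambda^N(0)=0$, we have $h_j^-(0)<0=\hat P^N(0)<h_j^+(0)$. If the continuous function $\hat P^N$ met $h_j^+$ for the first time at $t$, then \eqref{eq:rep} would give
\[
\hat P^N(t)\le W^N_\Lambda(t)+Lh_j^+(t)+\ep<w_j(t)+2\ep+Lh_j^+(t)=h_j^+(t),
\]
which is absurd. The same argument applies to $h_j^-$. Hence $h_j^-<\hat P^N<h_j^+$ on all of $\R_+$, and
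\[
\|\hat P^N-(\Id-L)^{-1}W^N_\Lambda\|\le3\ep\,\|(\Id-L)^{-1}\|.
\]
As $\ep$ is arbitrary, $\hat P^N\RA\hat P$ jointly with the $W^N_\phi$. Lemma \ref{lem:lin} and \eqref{eq:rep} now give \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $x_N=\bar P^N(\infty)$ and $x=\bar P(\infty)\in(0,\infty)$. By \eqref{eq:KS} and tightness, $x_N=x+O_\P(N^{-1/2})$. Now $Nx_N$ is the sum of $\Lambda(\infty)$ over all individuals ever infected. Susceptible $i$ is infected if $Q_i<x_N$, and is not if $Q_i>x_N$. For fixed $M$, the sum $\sum_i\Lambda_i(\infty)\bone_{|Q_i-x|\le M/\sqrt N}$ has mean $O(\sqrt N)$. Replacing the group sizes by deterministic ones also costs $O_\P(\sqrt N)$. Hence
\[
\frac1{\sqrt N}\Big(\sum_k\sum_{j\le N\iota_k}\Lambda_{k,j}(\infty)+\sum_{i\le Ns_0}\Lambda_i(\infty)\bone_{Q_i\le x}-Nx\Big)
\]
is tight. The $d+1$ sums are independent, so by L\'evy's inequality each of them is tight after symmetrization and division by $\sqrt N$. By Theorem \ref{th:facts}(c), their summands have finite variance. Since $F(x)>0$, this proves the claim.
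\end{proof}

\section{Proof of the convergence of the force of infection}\label{sec:force}

Fix $T$. Replacing the infectivity by $\lambda\bone_{[0,T]}+\bone_{(T,T+1]}$ changes nothing on $[0,T]$, and makes Theorem \ref{th:global}(i) applicable. So $\hat P^N$ and the $\hat Z^N_\phi$, $\phi\in\cV$, converge locally and jointly.

We now use the Poisson representation of \cite{PP}, together with their idea of freezing the intensity. Let $\Pi$ be a Poisson random measure with mean measure $ds\,du\,\mu_0(d\omega)$ on $\{s,u\ge0\}$. The epidemic can be realized as
\begin{equation}\label{eq:PRM}
Z^N_\phi(t)=\sum_{k,j}\phi_{k,j}(t)+\int\phi(t-s,\omega)\bone_{u\le\Upsilon^N(s^-)}\,\Pi(ds,du,d\omega),
\end{equation}
where $\Upsilon^N(s^-)$ is computed from the infections strictly before $s$. Let $Y^N_\phi$ be obtained from $\hat Z^N_\phi$ by replacing $\Upsilon^N(s^-)$ with $N\bar\Upsilon(s)$, and $I^N_k$ with $\lfloor N\iota_k\rfloor$.

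\begin{lemma}\label{lem:diff}
The sequence $\hat\fI^N-Y^N_\lambda$ is asymptotically tight in $\ell^\infty([0,T])$.
\end{lemma}

\begin{proof}
Write $\E'$ for expectation given the group sizes. The sequence $\Gamma_N=d+\sum_k|\hat I^N_k|$ is tight. Bounding each term that belongs to only one of the two sums, we get, for any c\`adl\`ag characteristic $\phi$ and $t\le T$,
\begin{equation}\label{eq:coupling}
\E'\|\hat Z^N_\phi-Y^N_\phi\|_t\le\max_k\E_k\|\phi\|_T\,\Big(\Gamma_N+\int_0^t\E'|\hat\Upsilon^N(s)|ds\Big).
\end{equation}
For $\phi=\bu$ and $\phi=\lambda$, the moments $\E[Y^N_\phi(t)^2]$ are bounded in $N$ and $t\le T$. Also $|\hat\Upsilon^N|\le\|\bar\fI\|_T|\hat S^N|+|\hat\fI^N|$, and $\E'|\hat\Upsilon^N|$ is bounded on $[0,T]$ for each fixed $N$. Gronwall's lemma gives $\E'|\hat\Upsilon^N(t)|\le C\Gamma_N$. The right side of \eqref{eq:coupling} is thus at most $C\Gamma_N\max_k\E_k\|\phi\|_T$.

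Let $\lambda^\ep$ be the step function that starts from $\lambda(0)$, is reset to the current value of $\lambda$ whenever the two differ by more than $\ep$, and is frozen after $T$. It has finitely many steps because $\lambda$ is c\`adl\`ag. For large $M$, the characteristic $\phi=\lambda^\ep\bone_{|\lambda^\ep|_v\le M}\in\cV$ satisfies $\max_k\E_k\|\lambda-\phi\|_T\le2\ep$. By linearity,
\[
\E'\big\|(\hat\fI^N-Y^N_\lambda)-(\hat Z^N_\phi-Y^N_\phi)\big\|_T\le2C\Gamma_N\ep .
\]
We know that $\hat Z^N_\phi$ is asymptotically tight. So is $Y^N_\phi$, by Lemma \ref{lem:ent} and Theorem \ref{th:facts}(a). Letting $\ep\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:force}]
(i) The initial terms of $Y^N_\lambda$ converge by hypothesis. The remaining term is the centered, normalized sum of a Poisson$(Ns_0)$ number of copies of $\lambda(\cdot-\tau)$. Its finite-dimensional distributions converge. By Lemma \ref{lem:diff} and Theorem \ref{th:facts}(a), $\hat\fI^N$ is asymptotically tight on $[0,T]$ if and only if $\lambda(\cdot-\tau)$ satisfies the CLT there.

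Suppose that this holds for all $T$. Any subsequential limit of $\hat\fI^N$, taken jointly with the other processes, is c\`adl\`ag. It has primitive $\hat P$, because $\hat P^N=\int_0^\cdot\hat\fI^N$. This identifies the limit and proves the joint convergence.

(ii) If $U$ controls $\lambda$, then $\frac12\bone_{t\ge\tau}(1+U(t-\tau))$ controls $\lambda(\cdot-\tau)$, with $V$ multiplied by a constant. Both claims follow from Lemma \ref{lem:ent}(a).

(iii) Let $\psi(x)=(1-|2x-1|)^+$ and $M_j=2^{4^j}$, and let $\xi_{j,l}$ be independent symmetric signs. Take $d=1$, with $\lambda(a)=(2-a)^+$ under $\mu_1$. Under $\mu_0$, take for $a\ge0$
\[
\lambda(a)=(2-a)^++\sum_{j\ge1}2^{-j}g_j(a),\qquad g_j(a)=\sum_{l=0}^{M_j-1}\xi_{j,l}\,\psi(M_ja-l).
\]
Then $0\le\lambda\le3$. If $M_{J+1}^{-2}<|t-s|\le M_J^{-2}$, the terms with $j\le J$ contribute at most $2|t-s|^{1/2}$ to $|\lambda(t)-\lambda(s)|$, and those with $j>J$ at most $2^{1-J}$. This gives the stated modulus.

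The density $\bar\fI e^{-\bar P}$ of $\tau$ is bounded below on $[0,1]$ by some $c>0$, since $\bar\fI\ge\iota_1$ there. Let $s,t\in[1/2,1]$ with $|t-s|\ge1/M_j$. Given $\tau$, the variables $g_j(t-\tau)$ and $g_j(s-\tau)$ are uncorrelated. Hence
\[
\Var\big(\lambda(t-\tau)-\lambda(s-\tau)\big)\ge4^{-j}\,\E[g_j(t-\tau)^2]\ge c\,4^{-j}/6 .
\]
There are therefore $M_j/2$ times at mutual distance at least $(c/6)^{1/2}2^{-j}$ for the covariance semimetric. Since $4^{-j}\log M_j=\log2$, Theorem \ref{th:facts}(b) shows that $\lambda(\cdot-\tau)$ does not satisfy the CLT on $[0,1]$. The jumps of $\hat\fI^N$ are $O(N^{-1/2})$, so convergence in $\bD$ would imply local convergence. This is excluded by (i).
\end{proof}

\section{Proofs for few initially infected individuals}\label{sec:few}

Assumption \ref{as:few} is in force throughout this section.

\subsection{The epidemic curve and its linearization}

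\begin{lemma}\label{lem:curve}
Equation \eqref{eq:curve} has a solution whose derivative $\bar P'$ is positive, bounded and uniformly continuous, and which satisfies $\bar P(t)+\bar P'(t)\le Ce^{rt}$. Moreover $\bar P'=L\bar P'$, and $\bar P(\infty)$ is the positive root of $x=R_0F(x)$.
\end{lemma}

\begin{proof}
Let $p_0(t)=e^{rt}$ and $p_{j+1}=\bar\lambda*F(p_j)$. Since $F(x)\le x$, these functions decrease to a solution $p\le R_0$. We have
\[
p_{j+1}'=\bar\lambda*(e^{-p_j}p_j'),\qquad p_0'-p_{j+1}'=\bar\lambda*\big(p_0'-p_j'+F(p_j)p_j'\big).
\]
As $\cL\bar\lambda(2r)<1$, we can choose $C\ge(C+r)\cL\bar\lambda(2r)$. Induction gives $(re^{rt}-Ce^{2rt})^+\le p_j'(t)\le re^{rt}$. So $p$ is locally Lipschitz, and $p'=\bar\lambda*(e^{-p}p')$ is continuous and obeys the same bounds. It is positive near $-\infty$, and its equation rules out a first zero. Letting $t\to\infty$ identifies $p(\infty)$. By Lemma \ref{lem:forward}, $p'$ is bounded. It is then uniformly continuous, being the convolution of an integrable function with a bounded one. We take for $\bar P$ the appropriate translate of $p$.
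\end{proof}

Put $\|y\|_{\theta,u}=\sup_{t\le u}e^{-\theta t}|y(t)|$. Let $\cB_\theta$ be the Banach space of Borel functions on $\R$ with finite norm $\sup_t|y(t)|/(1\wedge e^{\theta t})$.

\begin{lemma}\label{lem:inverse}
Let $\gamma<\theta<r$.
\begin{itemize}
\item[(a)] If $\|f\|_{\theta,u}<\infty$, the problem $y=f+\bar\lambda*y$ on $(-\infty,u]$, $y(u)=0$, has a unique solution with $\|y\|_{\theta,u}<\infty$. It satisfies $\|y\|_{\theta,u}\le C_\theta\|f\|_{\theta,u}$, with $C_\theta$ independent of $u$.
\item[(b)] Let $C_\theta R_0\bar P(t_0)\le1/2$. Then $\Id-L:\{y\in\cB_\theta:y(t_0)=0\}\to\cB_\theta$ has a bounded inverse $\cR$, which maps $\cB_\theta\cap\cC(\R)$ into $\cC(\R)$. The kernel of $\Id-L$ in $\cB_\theta$ is spanned by $\bar P'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By translation, take $u=0$. For $a\ge0$, let $c(a)=\int_a^\infty e^{-r(s-a)}\bar\lambda(s)ds$. This function is integrable, with $c(0)=1$ and $c'=rc-\bar\lambda$. The measure $K=\delta_0+c'(a)da$ on $\R_+$ satisfies
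\[
\cL K(z)=z\,\cL c(z),\qquad (z-r)\,\cL c(z)=1-\cL\bar\lambda(z).
\]
Since $\theta>\gamma$ and $\cL c(r)>0$, the transform $\cL K$ has no zero in $\{\re z\ge\theta\}$. By Theorem \ref{th:PW}, $K$ has a convolution inverse $K^{-1}$ which acts boundedly for $\|\cdot\|_{\theta,0}$.

Let $\|y\|_{\theta,0}<\infty$. Then $(c*y)'=K*y=y-\bar\lambda*y+r\,c*y$. We claim that $y-\bar\lambda*y=f$ if and only if $K*y=f+rv$ for some solution $v$ of $v'=rv+f$. In one direction, take $v=c*y$. For the other, note that the solutions are
\[
v(t)=Ae^{rt}+v_0(t),\qquad v_0(t)=-\int_t^0e^{r(t-s)}f(s)ds,\qquad \|v_0\|_{\theta,0}\le\frac{\|f\|_{\theta,0}}{r-\theta}.
\]
If $K*y=f+rv$, then $v$ and $c*y$ have the same derivative and vanish at $-\infty$. They are thus equal, which proves the claim.

The solutions of $y=f+\bar\lambda*y$ are therefore exactly
\[
y(t)=K^{-1}*(f+rv_0)(t)+\frac{rA}{\cL K(r)}\,e^{rt},\qquad A\in\R.
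\]
The condition $y(0)=0$ determines $A$, and the bound follows.

(b) On $(-\infty,t_0]$ we have $|1-\bar S|\le\bar P(t_0)$. So $\|Ly-\bar\lambda*y\|_{\theta,t_0}\le R_0\bar P(t_0)\|y\|_{\theta,t_0}$, and (a) solves the problem on that half-line by a Neumann series. On $[t_0,\infty)$, apply Lemma \ref{lem:forward} with the forcing $f(t)+\int_{-\infty}^{t_0}\bar\lambda(t-s)\bar S(s)y(s)ds$. Since $Ly$ is continuous for bounded $y$, this also gives the claim about $\cC(\R)$. Finally, $\bar P'$ lies in the kernel and $\bar P'(t_0)\ne0$, so it spans the kernel.
\end{proof}

\subsection{Estimates for the noise}
We return to Sellke's construction, and define
\[
\Delta_N(a,x)=\frac1{\sqrt N}\sum_{i=1}^n\big(\lambda_i(a)\bone_{Q_i\le x}-\bar\lambda(a)F(x)\big).
\]

\begin{lemma}\label{lem:noise}
For $0<\beta<1/2$, the variables $\xi_N(\beta)=\int_0^\infty\sup_{x>0}x^{-\beta}|\Delta_N(a,x)|\,da$ have bounded means. Moreover,
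\begin{equation}\label{eq:equi}
\lim_{\ep\to0}\limsup_N\E\int_0^\infty\sup_{|x-x'|\le\ep}|\Delta_N(a,x)-\Delta_N(a,x')|\,da=0 .
\end{equation}
\end{lemma}

\begin{proof}
Symmetrize with random signs, order the terms by $Q_i$, and apply Doob's inequality to the signs. For $u\le\infty$, this gives
\begin{equation}\label{eq:Doob}
\E\sup_{x\le u}\Delta_N(a,x)^2\le16F(u)\,\E_0[\lambda(a)^2].
\end{equation}
Splitting $(0,1]$ dyadically and using \eqref{eq:L1L2}, we obtain $\E\xi_N(\beta)\le C\sum_{j\ge0}2^{-j(1/2-\beta)}$.

For almost every $a$, Lemma \ref{lem:ent}(a) shows that $\Delta_N(a,\cdot)$ converges in $\ell^\infty(\R_+)$. The limit has uniformly continuous paths, by Theorem \ref{th:facts}(b). The bound \eqref{eq:Doob} provides uniform integrability for fixed $a$ and an integrable majorant in $a$. Hence \eqref{eq:equi} holds.
\end{proof}

Fix $\beta\in(0,1/2)$ with $(1-\alpha)(1-\beta)>1/2$, and define $\delta_N$ by $\delta_N^{1-\beta}=N^{-1/2}$. Then
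\begin{equation}\label{eq:delta}
m_N/N=o(\delta_N),\qquad \sqrt N\delta_N\to0,\qquad \delta_N\le N^{-1/2}x^\beta\quad\text{for }x\ge\delta_N .
\end{equation}
Let $\varepsilon^N=\bar P^N-\bar\lambda*F(\bar P^N)$. Uniformly in $t$,
\begin{equation}\label{eq:eps}
\varepsilon^N(t)=\frac1{\sqrt N}\int_0^\infty\Delta_N\big(a,\bar P^N(t-a)\big)da+O_\P(m_N/N).
\end{equation}
Since $\bar P^N$ is nondecreasing, the integral is at most $\xi_N(\beta)\bar P^N(t)^\beta$ in absolute value. The same holds with any $\beta'\in(\beta,1/2)$ in place of $\beta$, and $N^{-1/2}x^{\beta'}\le\delta_N^{\beta'-\beta}x$ for $x\ge\delta_N$. Consequently, uniformly over $\{t:\bar P^N(t)\ge\delta_N\}$,
\begin{equation}\label{eq:two}
|\varepsilon^N(t)|\le O_\P(1)\,N^{-1/2}\bar P^N(t)^\beta,\qquad |\varepsilon^N(t)|\le o_\P(1)\,\bar P^N(t).
\end{equation}

From now on, set $W^N_\phi=\sqrt N(\cT^N_\phi[\bar P]-\bar Z_\phi)$ and $\cO_N=\{\bar P^N(\infty)>\delta_N\}$. Part (a) of the next lemma is a form of the classical threshold theorem.

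\begin{lemma}\label{lem:outbreak}
\begin{itemize}
\item[(a)] We have $\liminf_N\P(\cO_N)>0$ and $\P(\cO_N\triangle\{T_N<\infty\})\to0$. Given $\cO_N$, $\bar P^N(\infty)\to\bar P(\infty)$ in probability.
\item[(b)] Given $\cO_N$, $W^N_\phi\RA G_\phi$ in $\ell^\infty(\R)$, jointly for finitely many $\phi\in\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x_N=\bar P^N(\infty)$. On $\cO_N$, letting $t\to\infty$ in \eqref{eq:two} gives $R_0F(x_N)/x_N=1+o_\P(1)$. As $F(x)/x$ is strictly decreasing, $x_N=\bar P(\infty)+o_\P(1)$ on $\cO_N$. With \eqref{eq:KS}, this proves the claim about $T_N$.

The ordered thresholds can be written as $Q_{(j)}=\sum_{l\le j}\mathcal E_l/(n-l+1)$, with independent standard exponential $\mathcal E_l$. Let $\Lambda_{(l)}$ be the total infectivity attached to $Q_{(l)}$, and $\Lambda_{(0)}$ that of one initially infected individual. Fix $q\in(1/R_0,1)$. The event
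\[
q^{-1}\sum_{l=1}^j\mathcal E_l<\sum_{l=0}^{j-1}\Lambda_{(l)}\quad\text{for all }j\ge1
\]
has probability bounded away from zero, because the associated random walk has positive drift. On this event, by induction, all susceptibles of rank $j\le n-qN$ are infected. By \eqref{eq:KS}, $\liminf\P(\cO_N)>0$.

(b) Without conditioning, this is Lemma \ref{lem:ent}(a). The event $\cO_N$ is determined by the initial histories and the pairs $(Q_i,\omega_i)$ with $Q_i\le\delta_N$. Replace each of these pairs by an independent one, drawn conditionally on $Q>\delta_N$. The new sample is independent of $\cO_N$. The replacement changes $W^N_\phi$ by a process whose norm has mean at most $2\sqrt N\delta_N\E_0|\phi|_v$, which tends to zero.
\end{proof}

\subsection{Completing the proof of Theorem \ref{th:few}(i)}
By Lemma \ref{lem:outbreak}(a), we may condition on $\cO_N$ instead of $\{T_N<\infty\}$. All earlier $O_\P$ and $o_\P$ bounds remain valid under this conditioning, and so does Lemma \ref{lem:lin}. We ignore events whose probability tends to zero.

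By hypothesis, we can take $\beta>\gamma/r$. Choose $r'<r$ and $\theta$ with $\gamma<\theta<\theta':=\beta r'$. Then choose $\ell<\infty$ and $\eta\in(0,1)$ such that
\begin{equation}\label{eq:ell}
(1-\eta)^2\int_0^\ell e^{-r'a}\bar\lambda(a)da>1 .
\end{equation}
Fix $t_0$ as in Lemma \ref{lem:inverse}(b), with in addition $\bar P(t_0)\le\eta$. Define $\sigma_N$ and $t_N<t_0$ by requiring that $\bar P^N$ first reaches $\bar P(t_0)$ at time $\sigma_N+t_0$, and first reaches $\delta_N$ at time $\sigma_N+t_N$. Set
\[
X(t)=\bar P^N(\sigma_N+t)\bone_{t\ge t_N},\qquad e_N=X-\bar\lambda*F(X),\qquad y=X-\bar P .
\]
Then $y\in\cB_\theta$, $y(t_0)=0$, and $e_N$ vanishes before $t_N$. Also,
\begin{equation}\label{eq:cut}
\|X-\bar P^N(\sigma_N+\cdot)\|\le\delta_N,\qquad \|e_N-\varepsilon^N(\sigma_N+\cdot)\|\le(1+R_0)\delta_N .
\end{equation}

\emph{Step 1: exponential growth.} By \eqref{eq:two} and the inequality $F(x)\ge x(1-x)$, we have $X\ge(1-\eta)^2\,\bar\lambda*X$ on $[t_N,t_0]$. We deduce that
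\[
X(t)\ge X(s)e^{r'(t-s-\ell)},\qquad t_N\le s\le t\le t_0 .
\]
Indeed, this holds for $t\le s+\ell$ by monotonicity. At the infimum of the times where it fails, continuity would give equality, whereas \eqref{eq:ell} gives strict inequality. Taking $t=t_0$, and using $X(\infty)\to\bar P(\infty)$, we get $X(s)\le C(1\wedge e^{r's})$ for all $s$. Together with \eqref{eq:delta}, \eqref{eq:two} and \eqref{eq:cut}, this shows that
\begin{equation}\label{eq:en}
\|\sqrt Ne_N\|_{\cB_{\theta'}}=O_\P(1).
\end{equation}

\emph{Step 2: linearization.} We have the exact equation
\[
y=e_N+\bar\lambda*(w_Ny),\qquad w_N=\int_0^1e^{-\bar P-uy}du\in[0,1].
\]
On $(-\infty,t_0]$, $|1-w_N|\le\bar P(t_0)$. So Lemma \ref{lem:inverse}(a) gives $\|y\|_{\theta,t_0}\le2C_\theta\|e_N\|_{\theta,t_0}\to0$. Gronwall's lemma extends the uniform convergence $y\to0$ to each $(-\infty,T]$. Since $X$ and $\bar P$ are nondecreasing and $X(\infty)\to\bar P(\infty)$, we obtain $\|y\|\to0$ in probability. Hence $\|w_N-\bar S\|\to0$.

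The operator $h\mapsto\bar\lambda*((w_N-\bar S)h)$ has norm at most $R_0\|w_N-\bar S\|$ on $\cB_\theta$. By Lemma \ref{lem:inverse}(b) and \eqref{eq:en},
\begin{equation}\label{eq:ylin}
\sqrt Ny=\cR(\sqrt Ne_N)+o_\P(1)\quad\text{in }\cB_\theta .
\end{equation}

\emph{Step 3: identification of the noise.} We have
\[
W^N_\Lambda(t)=\int_0^\infty\Delta_N(a,\bar P(t-a))da-m_NN^{-1/2}\bar P(t).
\]
By Lemma \ref{lem:noise}, this is $O_\P(1)$ in $\cB_{\theta'}$. By \eqref{eq:equi}, \eqref{eq:eps}, \eqref{eq:cut} and Step 2, $\|\sqrt Ne_N-W^N_\Lambda\|\to0$ in probability. Now
\[
\|h\bone_{(-\infty,-M)}\|_{\cB_\theta}\le e^{-(\theta'-\theta)M}\|h\|_{\cB_{\theta'}},\qquad M\ge0,
\]
and on $[-M,\infty)$ the norm of $\cB_\theta$ is equivalent to the supremum norm. Therefore both $\sqrt Ne_N-W^N_\Lambda\to0$ and $W^N_\Lambda\RA G_\Lambda$ hold in $\cB_\theta$. By \eqref{eq:cut} and \eqref{eq:ylin},
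\[
y_N:=\sqrt N\big(\bar P^N(\sigma_N+\cdot)-\bar P\big)\RA\cR G_\Lambda\in\cC(\R),
\]
jointly with the $W^N_\phi$.

The map $\cT^N_\phi$ commutes with translations, and the initially infected individuals contribute $O_\P(m_N)=o_\P(\sqrt N)$ to $Z^N_\phi$. Lemma \ref{lem:lin} thus gives, uniformly on $\R$,
\begin{equation}\label{eq:check}
\check Z^N_\phi:=\sqrt N\big(\bar Z^N_\phi(\sigma_N+\cdot)-\bar Z_\phi\big)=W^N_\phi+L_\phi y_N+o_\P(1).
\end{equation}
The limit has uniformly continuous paths. For $G_\phi$, this follows from Theorem \ref{th:facts}(b) and the bound $\E|\phi(t-\tau)-\phi(s-\tau)|^2\le\E_0|\phi|_v^2\,\|\bar P'\|\,|t-s|$.

\emph{Step 4: change of time origin.} Let $u_N=T_N-\sigma_N$. Then
\[
s_*+O(1/N)=\bar S^N(T_N)=\bar S(u_N)-N^{-1/2}\check Z^N_\bu(u_N).
\]
Since $\bar S$ is strictly decreasing, $u_N\to0$. Since $\bar S'(0)=-s_*\bar P'(0)\ne0$, it follows that
\[
\sqrt Nu_N=-\frac{\check Z^N_\bu(0)}{s_*\bar P'(0)}+o_\P(1).
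\]
The derivative $\bar Z_\phi'=L_\phi\bar P'$ is bounded and uniformly continuous. So \eqref{eq:check} yields, uniformly on $\R$,
\[
\sqrt N\big(\bar Z^N_\phi(T_N+\cdot)-\bar Z_\phi\big)=W^N_\phi+L_\phi\big(y_N+\sqrt Nu_N\bar P'\big)+o_\P(1).
\]
The argument of $L_\phi$ converges to
\[
\hat P=\cR G_\Lambda-\frac{G_\bu(0)+s_*\,\cR G_\Lambda(0)}{s_*\bar P'(0)}\,\bar P' .
\]
This process is linear in $G$ and solves \eqref{eq:limitfew}. By Lemma \ref{lem:inverse}(b), two solutions in the stated class differ by a multiple of $\bar P'$. They agree at $0$, so they coincide. \qed

\subsection{Proof of Theorem \ref{th:few}(ii)}
Let $z\ne r$ be a root with $\nu:=\re z>r/2$. It is not real, so $1=|\cL\bar\lambda(z)|<\cL\bar\lambda(\nu)$ and $\nu<r$. Fix $r_1\in(r,2\nu)$, and take $\beta=1/4$ in the definition of $\delta_N$. We compute the limit of
\[
K_N=\int_0^\infty e^{-zt}\big(\fI^N(t)-\Upsilon^N(t)\big)dt
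\]
in two incompatible ways.

Let $f(t)=\E P^N(t)$, so that $f\le NR_0$. By \eqref{eq:PRM} and $\Upsilon^N\le\fI^N$, we have $f\le R_0+\bar\lambda*f$. As $\cL\bar\lambda(r_1)<1$, it follows that $f(t)\le Ce^{r_1t}$, uniformly in $N$. Hence $U_N=\int_0^\infty e^{-\nu t}P^N(t)dt$ satisfies
\begin{equation}\label{eq:U}
\E U_N\le C\int_0^\infty e^{-\nu t}(N\wedge e^{r_1t})dt\le CN^{1-\nu/r_1}=o(\sqrt N).
\end{equation}
Let $\widetilde\Pi$ be the compensated version of $\Pi$. Since $\E_0\cL\lambda(z)=1$, the representation \eqref{eq:PRM} gives
\[
K_N=\cL\lambda_{1,1}(z)+\int e^{-zs}\,\cL\lambda(z,\omega)\,\bone_{u\le\Upsilon^N(s^-)}\,\widetilde\Pi(ds,du,d\omega).
\]
Thus $\E K_N=1$, and
\[
\E|K_N|^2\le\E_0[\Lambda(\infty)^2]\Big(1+2\nu\int_0^\infty e^{-2\nu t}f(t)dt\Big)\le C .
\]
In particular, $K_N$ does not tend to zero in probability.

Now let $H(x)=x-F(x)$. For $x,x'\ge0$ we have $H'=F$ and $|H(x)-H(x')|\le(x+x')|x-x'|$. By \eqref{eq:KS}, $1-\bar S^N=F(\bar P^N)+O_\P(N^{-1/2})$ uniformly. Also $\int_0^\infty e^{-\nu t}\fI^N(t)dt=\nu U_N$. Using \eqref{eq:U} and integrating by parts, we obtain
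\[
K_N=zN\int_\R e^{-zt}H(\bar P^N(t))dt+o_\P(1).
\]
Outside $\cO_N$, the main term is $O(N\delta_N^2)=o(1)$.

Since $0<\nu<r$, we may take the two-sided Laplace transform of \eqref{eq:curve} at $z$. This gives $\int_\R e^{-zt}H(\bar P(t))dt=0$. On $\{T_N<\infty\}$, we can therefore subtract $H(\bar P(t-T_N))$ from $H(\bar P^N(t))$. The main term is then at most
\[
|z|\;\|\bar P^N(T_N+\cdot)-\bar P\|\;\big(U_N+CNe^{-\nu T_N}\big)
\]
in modulus. By monotonicity, $Ne^{-\nu T_N}\bar P^N(T_N)\le\nu U_N$, and $\bar P^N(T_N)\to\bar P(0)>0$. So the last factor is $o_\P(\sqrt N)$.

Suppose that $\sqrt N\|\bar S^N(T_N+\cdot)-\bar S\|$ were tight. By \eqref{eq:KS}, the middle factor would be $O_\P(N^{-1/2})$. Lemma \ref{lem:outbreak}(a) would then give $K_N\to0$ in probability, a contradiction. \qed

\section{Appendix}

The first statement is a special case of \cite[Theorems 2.5.2 and 2.11.22]{VW}. The measurability conditions of those theorems hold because the processes are right-continuous.

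\begin{theorem}\label{th:VW}
Let $X$ and $X^N$ be right-continuous processes on $\mathbb T$, bounded in absolute value by a square-integrable $V$. Suppose that there are $C<\infty$ and $q<2$ with the following property. For each finitely supported probability measure $\nu$ with $\nu(V^2)>0$ and each $\ep\in(0,1]$, the sets $\{X(t)\}$ and $\{X^N(t)\}$ are covered by $\exp(C\ep^{-q})$ balls of radius $\ep\,\nu(V^2)^{1/2}$ in $L^2(\nu)$. Then $X$ satisfies the CLT in $\ell^\infty(\mathbb T)$. If $\sup_t\E[X^N(t)^2]\to0$ and $n=n(N)\to\infty$, then $\|n^{-1/2}\sum_{i\le n}(X^N_i-\E X^N)\|\to0$ in probability.
\end{theorem}

For the next three facts, see respectively \cite[Section 3.5]{VW}; \cite[Section 1.5]{VW} and \cite[Section 3.3]{LT}; and \cite[Section 10.1]{LT}.

\begin{theorem}\label{th:facts}
\begin{itemize}
\item[(a)] Let $X$ be a process with $\E\|X\|^2<\infty$, and let $M_v$ be an independent Poisson variable with mean $v$. Then $X$ satisfies the CLT if and only if $v^{-1/2}(\sum_{i\le M_v}X_i-v\E X)$ converges as $v\to\infty$.
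\item[(b)] A tight centered Gaussian element $G$ of $\ell^\infty(\mathbb T)$ has paths that are uniformly continuous for the semimetric $\Var(G(t)-G(s))^{1/2}$. The covering numbers $\mathcal N(\ep)$ of $\mathbb T$ for this semimetric satisfy $\ep^2\log\mathcal N(\ep)\to0$ as $\ep\to0$.
\item[(c)] If $X_i$ are i.i.d.\ symmetric real variables and $N^{-1/2}\sum_{i\le N}X_i$ is tight, then $\E X_1^2<\infty$.
\end{itemize}
\end{theorem}

The last statement is the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, with an exponential weight.

\begin{theorem}\label{th:PW}
Let $g\in L^1(\R_+,e^{-\theta a}da)$, and suppose that $1+\cL g(z)\ne0$ for $\re z\ge\theta$. Then there is $k\in L^1(\R_+,e^{-\theta a}da)$ such that $(\delta_0+g)*(\delta_0+k)=\delta_0$.
\end{theorem}

\end{document}
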